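\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\im}{Im}

\title{On the range of Veech's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auslander, Greschonig and Nagar proved that Veech's relation $V$ equals the regionally proximal relation $RP$ in a minimal metric flow with an invariant probability measure, and asked whether the measure is needed.
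We replace the measure by a necessary and sufficient condition: for any acting group, $V$ is the equicontinuous structure relation of a minimal metric flow if and only if $RP$ is transitive.
The same holds, after taking closures, on compact Hausdorff spaces.
If $RP$ is not transitive and the group is countable, then $V\neq RP$ in some almost one to one metric extension, which answers their question.
Metrizability cannot be omitted either: every infinite Abelian group has a minimal distal flow with $V\neq RP$.
\end{abstract}
\maketitle

In what follows $(X,T)$ is a flow, that is, a left action of a group $T$ by homeomorphisms of a compact Hausdorff space $X$.
The relations we study do not depend on a topology on $T$, so we take $T$ to be discrete.
An \emph{entourage} is an open neighborhood of the diagonal $\Delta\subset X\times X$.
For $R\subset X\times X$ we write $R(x)=\{y:(x,y)\in R\}$ and $TR=\bigcup_{t\in T}tR$, where $T$ acts diagonally.
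We shall often use that $\ol{TR}$ meets an open invariant set only if $R$ itself does.

The \emph{proximal} and the \emph{regionally proximal} relation are
\begin{equation*}
P=\bigcap_\alpha T\alpha\qquad\text{and}\qquad RP=\bigcap_\alpha\ol{T\alpha},
\end{equation*}
with $\alpha$ ranging over all entourages.
Thus $(x,y)\in RP$ if and only if there are nets with $(x_i,y_i)\to(x,y)$ and $t_i(x_i,y_i)\to(z,z)$ for some $z$.
The \emph{equicontinuous structure relation} $S_{eq}$ identifies the points with the same image in the maximal equicontinuous factor.

The Stone--\v Cech compactification $\beta T$ is a semigroup in which right multiplications are continuous, and each of its non-empty closed subsemigroups contains an idempotent.
It acts on every flow, the maps $p\mapsto px$ are continuous, and the action respects homomorphisms and closed invariant sets.
For an idempotent $u$ the points $x$ and $ux$ are proximal.
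We denote by $p\mapsto p^*$ the continuous extension of $t\mapsto t^{-1}$ to $\beta T$.

\begin{fact}[cf. \cite{Au}]\label{f:basic}
Let $(X,T)$ be minimal.
\begin{enumerate}
\item[(a)] A homomorphism from a minimal flow onto $X$ is \emph{semi-open}: it maps non-empty open sets to sets with non-empty interior.
\item[(b)] $S_{eq}$ is the smallest closed invariant equivalence relation containing $RP$.
\item[(c)] Let $I$ be a minimal left ideal of $\beta T$ and $x\in X$. Then $I$ is closed, $Ix=X$, and $ux=x$ for some idempotent $u\in I$. The set $uI$ is a group with identity $u$, and in any flow a point fixed by $u$ has a minimal orbit closure.
\end{enumerate}
\end{fact}

Our subject is the following pair of relations, due to Veech.

\begin{defi}[cf. \cite{Ve1}]
A pair $(x,y)$ belongs to $V$ if $t_ix\to z$ and $t_i^{-1}z\to y$ for some net $\{t_i\}\subset T$ and some $z\in X$.
Equivalently, $V(x)=\{p^*px:p\in\beta T\}$.
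A pair $(x,y)$ belongs to $D$ if $y\in\ol{(T\alpha)(x)}$ for every entourage $\alpha$.
Equivalently, $\ol{T(\{x\}\times O)}$ meets $\Delta$ for every neighborhood $O$ of $y$.
\end{defi}

So $D$ is regional proximality with the first net held constant; for minimal flows this agrees with the definition of $D$ in \cite{AGN}.
The sets $D(x)$ are closed, and $P\cup V\subset D\subset RP\subset S_{eq}$.
The next lemma is known (\cite{Ve1} for Abelian groups, \cite{Da1} in general), and we recall the argument from \cite{AGN}.

\begin{lemma}\label{l:VD}
If $(X,T)$ is minimal, then $\ol{V(x)}=D(x)$ for every $x$. If moreover $X$ is metrizable, then $V=D$.
\end{lemma}

\begin{proof}
Let $y\in D(x)$ and let $O_1\supset O_2\supset\cdots$ be open neighborhoods of $y$.
Since $\Delta$ is minimal, $\ol{T(\{x\}\times O_j)}\supset\Delta$.
Starting from $W_1=X$, we can therefore choose $t_j\in T$ and non-empty open sets $W_j$ with $t_jx\in W_j$ and $\ol{W_{j+1}}\subset W_j\cap t_jO_j$.
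Let a subnet of $\{t_j\}$ converge to $p\in\beta T$.
Then $px\in\bigcap_j\ol{W_j}\subset\bigcap_jt_jO_j$, and so $p^*px\in\bigcap_j\ol{O_j}$.
Both assertions follow.
\end{proof}

Veech \cite{Ve1} proved for minimal flows of Abelian groups that $V(x)$ is dense in $S_{eq}(x)$, with equality in the metric case.
Auslander, Greschonig and Nagar \cite[Theorem 13]{AGN} obtained this for every minimal flow with an invariant probability measure, building on McMahon's theorem \cite{McM2} that $D=RP=S_{eq}$ for such flows.
They asked whether $V(x)$ is dense in $RP(x)$ in every minimal flow.
The other classical hypothesis in this area is the Bronstein condition, that the almost periodic points are dense in $X\times X$ (see \cite{Ve2}).
The more recent extensions to semigroups \cite{Da2}, \cite{BDGL} and to higher order \cite{QY} assume an invariant measure or commutativity.

Veech's conclusion forces $RP=S_{eq}$.
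Our main result says that this is the only obstruction, and that it suffices to test it at one point.
Afterwards we show that $V=RP$ can fail without an invariant measure (Theorem \ref{th:ext}) and without metrizability (Theorem \ref{th:nonmetric}).

\begin{theorem}\label{th:main}
For a minimal flow $(X,T)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $RP$ is an equivalence relation.
\item[(ii)] $RP(x_0)=S_{eq}(x_0)$ for some $x_0\in X$.
\item[(iii)] $V(x)$ is dense in $S_{eq}(x)$ for every $x\in X$.
\item[(iv)] $D$ is transitive.
\item[(v)] For every entourage $\alpha$ the set $\ol{T\alpha}$ is a neighborhood of $RP$.
\end{enumerate}
If $X$ is metrizable, these conditions are also equivalent to $V=S_{eq}$, and to the transitivity of $V$.
\end{theorem}

Condition (v) is the equality $Q=Q^{\#}$ of \cite{AMWW} and \cite{vdW}.
Its connection with (i) goes back to those works, and we claim no novelty for that equivalence, although we prove it in full.
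The new assertions are that (i) implies (iii), and that (iv) is sufficient.
The following lemma takes the place of the invariant measure.

\begin{lemma}\label{l:interior}
Let $(X,T)$ be minimal, $x\in X$, and $O\subset X$ non-empty and open.
Then $C=\ol{T(\{x\}\times O)}$ has non-empty interior in $X\times X$.
\end{lemma}

\begin{proof}
Choose $t_1,\dots,t_n\in T$ with $X=t_1O\cup\dots\cup t_nO$, and put $\xi=(t_1x,\dots,t_nx)$.
The sets
\begin{equation*}
C_j=\{(x_1,\dots,x_n,y)\in X^n\times X:(x_j,y)\in C\}
\end{equation*}
are closed and invariant, and their union contains $\{\xi\}\times X$.
Hence it contains $L\times X$, where $L$ is a minimal subset of $\ol{T\xi}$.
One of these finitely many closed sets, say $C_j$, then contains a product $L'\times O'$ of non-empty open subsets of $L$ and $X$.
By Fact \ref{f:basic}(a) the projection of $L'$ to the $j$-th coordinate contains a non-empty open set $W$, and $W\times O'\subset C$.
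\end{proof}

\begin{proposition}\label{p:general}
Every minimal flow has the following properties.
\begin{enumerate}
\item[(a)] If $O$ is open and $\{x\}\times O\subset\ol{T\alpha}$ for an entourage $\alpha$, then $O\subset\ol{(T\alpha)(x)}$.
\item[(b)] If $(x,y)\in RP$, then $x,y\in D(w)$ for some $w\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a):
Let $O'\subset O$ be non-empty and open.
The set $\ol{T(\{x\}\times O')}$ lies in $\ol{T\alpha}$ and has interior by Lemma \ref{l:interior}, so it meets $T\alpha$.
Hence $\{x\}\times O'$ meets $T\alpha$.

(b):
Let $(x_i,y_i)\to(x,y)$ and $t_i(x_i,y_i)\to(z,z)$, and assume that $t_i\to p\in\beta T$.
The closed subsemigroup $(\beta T)p$ contains an idempotent $u=rp$.
Put $w=urz$.
Then $ur(pw)=uw=w=urz$, so $(pw,z)\in P$.
For every neighborhood $O$ of $x$ the set $\ol{T(\{w\}\times O)}$ contains the proximal pair $(pw,z)=\lim t_i(w,x_i)$, and therefore meets $\Delta$.
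Thus $x\in D(w)$, and likewise $y\in D(w)$.
\end{proof}

We need two more lemmas.
The second is a form of the classical fact that the Ellis group, in its $\tau$-topology, maps openly onto the Bohr compactification.

\begin{lemma}\label{l:transfer}
Let $N\subset X\times X$ be closed and invariant, and let $O_1,O_2,W\subset X$ be open.
Suppose that $O_1\times W$ meets $RP$ and that $N(w)$ meets $O_2$ for every $w\in W$.
Then $\ol{T(O_1\times O_2)}$ meets $N$.
\end{lemma}

\begin{proof}
Take nets $(x_i,w_i)\in O_1\times W$ and $t_i\in T$ with $t_i(x_i,w_i)\to(z,z)$.
Choose $y_i\in N(w_i)\cap O_2$ and assume that $t_iy_i\to y$.
Then $(z,y)$ is the limit of both $t_i(x_i,y_i)$ and $t_i(w_i,y_i)$.
\end{proof}

\begin{lemma}\label{l:lift}
Let $\pi:X\to Y$ be the maximal equicontinuous factor of a minimal flow, let $x_0\in X$, and let $\alpha$ be an entourage.
Then $z_0=\pi(x_0)$ has a neighborhood $B$ such that for every $z\in B$ there is a point $w\in\pi^{-1}(z)$ for which $(w,x_0)$ lies in $T\alpha$ and has a minimal orbit closure.
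\end{lemma}

\begin{proof}
Otherwise there is a net $z_i\to z_0$ of points for which no such $w$ exists.
Take $I$ and $u$ with $ux_0=x_0$ as in Fact \ref{f:basic}(c).
Since $Y$ is distal, $u$ acts on it as the identity, so $uIz_0=Y$.
Choose $g_i\in uI$ with $g_iz_0=z_i$ and assume that $g_i\to q\in I$.
Then $g=uq$ fixes $z_0$, and so does its inverse $g^{-1}$ in the group $uI$.
The point $w_i=g_ig^{-1}x_0$ lies over $z_i$, and $(w_i,x_0)$ is fixed by $u$.
By the choice of $z_i$, this pair belongs to the complement of $T\alpha$, which is closed and invariant.
The complement then contains the limit $(qg^{-1}x_0,x_0)$ and its image under $u$.
But this image is $(x_0,x_0)\in\alpha$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i)$\Rightarrow$(ii) follows from Fact \ref{f:basic}(b).

(ii)$\Rightarrow$(iii) and (v):
Fix an entourage $\alpha$, and let $\pi$, $z_0$ and $B$ be as in Lemma \ref{l:lift}.
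Since $Y$ is equicontinuous, it has an invariant entourage $\varepsilon$ such that $(z,z_0)\in\varepsilon$ implies $z\in B$.
The set $\Omega=(\pi\times\pi)^{-1}(\varepsilon)$ is an open invariant neighborhood of $S_{eq}$.
We claim that
\begin{equation}\label{e:omega}
\Omega\subset\ol{T\alpha}.
\end{equation}
Let $O_1\times O_2\subset\Omega$ be non-empty and open; we must show that it meets $T\alpha$.
After a translation we may assume that $x_0\in O_2$, and then $\pi(O_1)\subset B$.
The set $U=\Int\pi(O_1)$ is non-empty, so Lemma \ref{l:lift} provides a pair $(w,x_0)\in T\alpha$ with $\pi(w)\in U$ whose orbit closure $N$ is minimal.
The set $N\cap(\pi^{-1}(U)\times O_2)$ is non-empty and open in $N$, so its first projection contains a non-empty open set $W$.
Choose $t\in T$ with $tx_0\in W$, and then $x'\in O_1$ with $\pi(x')=\pi(tx_0)$.
By (ii) and invariance, $(x',tx_0)\in RP$.
Lemma \ref{l:transfer} now shows that $\ol{T(O_1\times O_2)}$ meets $N$.
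It therefore contains $N$ and meets $T\alpha$, which proves \eqref{e:omega}.

Condition (v) is immediate from \eqref{e:omega}.
Proposition \ref{p:general}(a) with $O=\Omega(x)$ gives $S_{eq}(x)\subset\ol{(T\alpha)(x)}$ for every $x$.
As $\alpha$ was arbitrary, $D=S_{eq}$, and (iii) follows from Lemma \ref{l:VD}.

(iii)$\Rightarrow$(iv) holds because (iii) says that $D=S_{eq}$.

(iv)$\Rightarrow$(i):
The set
\begin{equation*}
H=\{p\in\beta T:px\in D(x)\text{ for all }x\in X\}
\end{equation*}
is closed, and it is a semigroup by (iv).
It contains every $p^*p$, so $Hx=D(x)$ by Lemma \ref{l:VD}.
Let $y=px\in D(x)$ with $p\in H$.
The closed subsemigroup $Hp$ contains an idempotent $v=qp$ with $q\in H$.
Then $vx=qy\in D(y)$ and $x\in P(vx)\subset D(vx)$, so $x\in D(y)$.
Thus $D$ is symmetric, hence an equivalence relation.
Proposition \ref{p:general}(b) now gives $RP=D$.

(v)$\Rightarrow$(i):
Let $(x_1,x_2),(x_2,x_3)\in RP$, and let $L$ be a minimal subset of the orbit closure of $(x_1,x_2,x_3)$.
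Take $(a,b,c)\in L$ and open neighborhoods $O_1$ of $a$ and $O_2$ of $c$.
The projection of $L\cap(O_1\times X\times O_2)$ to the middle coordinate contains a non-empty open set $W$.
For each $w\in W$ the set $RP(w)$ meets both $O_1$ and $O_2$.
By Lemma \ref{l:transfer} with $N=RP$, the set $\ol{T(O_1\times O_2)}$ meets $RP$.
By (v) it meets the open invariant set $\Int\ol{T\alpha}$, for every entourage $\alpha$.
So $O_1\times O_2$ meets $\ol{T\alpha}$, and we conclude that $(a,c)\in RP$.
Thus the orbit closure of $(x_1,x_3)$ meets $RP$.
By (v) again, $(x_1,x_3)\in\Int\ol{T\alpha}$ for every $\alpha$, that is, $(x_1,x_3)\in RP$.

The last assertion of the theorem follows from Lemma \ref{l:VD}.
\end{proof}

Together with McMahon's theorem that an invariant measure implies (i), this recovers \cite[Theorem 13]{AGN}.
Part (a) of the next corollary is classical for $T=\Z$, where Akin and Kolyada \cite{AK} even removed minimality; here the group is arbitrary.
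Recall that an extension is \emph{proximal} if any two points in the same fiber are proximal.

\begin{cor}\label{c:prox}
Let $(X,T)$ be minimal.
\begin{enumerate}
\item[(a)] If $X$ is metrizable and $X\times X$ is topologically transitive, then $V=X\times X$ and $P(x)$ is residual for every $x\in X$.
\item[(b)] If $X$ satisfies the conditions of Theorem \ref{th:main}, then so does every minimal proximal extension $\phi:X'\to X$.
\end{enumerate}
\end{cor}

\begin{proof}
(a):
Every $T\alpha$ is dense, so $RP=X\times X$, and Theorem \ref{th:main} gives $V=D=X\times X$.
Hence each $(T\alpha)(x)$ is open and dense, and $P(x)$ is the intersection of countably many of these sets.

(b):
Put $\Phi=\phi\times\phi$ and let $\alpha'$ be an entourage of $X'$.
Since $\Phi^{-1}(\Delta)\subset T\alpha'$, the complement $\alpha$ of $\Phi((X'\times X')\setminus T\alpha')$ is an invariant entourage of $X$, and $\Phi^{-1}(\alpha)\subset T\alpha'$.
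As $\Phi$ is semi-open, $\Phi^{-1}(\alpha)$ is dense in the open set $\Phi^{-1}(\Int\ol\alpha)$.
The latter contains $RP_{X'}$ by (v) for $X$.
So (v) holds for $X'$.
\end{proof}

We turn to the question of \cite{AGN}.
It is observed there that $V=RP$ holds in McMahon's flow \cite{McM1}, although $RP$ is not transitive in it.
We show that such an equality never survives in all almost one to one extensions, that is, minimal extensions with a singleton fiber.
These extensions are proximal.

\begin{theorem}\label{th:ext}
Let $T$ be countable and let $(X,T)$ be a minimal metric flow. The following are equivalent:
\begin{enumerate}
\item[(i)] $RP$ is an equivalence relation on $X$.
\item[(ii)] $V=RP$ in every almost one to one metric extension of $X$.
\item[(iii)] $V$ is symmetric in every almost one to one metric extension of $X$.
\end{enumerate}
In particular, $V=RP$ in all minimal metric flows of $T$ if and only if $RP$ is an equivalence relation in all of them.
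\end{theorem}

The failure is confined to a meager set of points, by a standard category argument.

\begin{lemma}\label{l:generic}
Let $X$ be metrizable and $R\subset X\times X$ open. Then $\ol R(x)=\ol{R(x)}$ for a residual set of points $x$.
Consequently, in every minimal metric flow $V(x)=RP(x)$ for a residual set of points $x$.
\end{lemma}

\begin{proof}
For $B$ in a countable base, the set $E_B=\{x:R(x)\cap B\neq\emptyset\}$ is open.
Suppose that $x$ lies on the boundary of no $E_B$.
If $(x,y)\in\ol R$ and $y\in B$, then $x\in\ol{E_B}$, so $x\in E_B$.
Hence $y\in\ol{R(x)}$.
For the second assertion, apply the first to $R=T\alpha$ for $\alpha$ in a countable base of entourages, and use Lemma \ref{l:VD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ext}]
Corollary \ref{c:prox}(b) gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear.
Suppose that (i) fails.
By Theorem \ref{th:main} there is an entourage $\alpha$ such that $RP$ meets the closure of the open invariant set $R=(X\times X)\setminus\ol{T\alpha}$.
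Let $N$ be a minimal subset of $RP\cap\ol R$.
Both projections of $N$ onto $X$ are semi-open, so preimages of residual sets are residual in $N$.
By Lemma \ref{l:generic} there is a pair $(x,y)\in N$ with $y\in\ol{R(x)}$ and $V(y)=RP(y)$.
In particular $x=p^*py$ for some $p\in\beta T$.

We now split $X$ along the translates of the open set $O=R(x)$.
The set $X_0=X\setminus\bigcup_{t\in T}t\,\partial O$ is dense and invariant.
Let $T$ act on $\{0,1\}^T$ by the shift, and define an equivariant map
\begin{equation*}
\iota:X_0\to X\times\{0,1\}^T,\qquad\iota(w)=\bigl(w,(1_O(t^{-1}w))_{t\in T}\bigr).
\end{equation*}
Let $X'$ be the closure of $\iota(X_0)$ and $\phi:X'\to X$ the projection.
For $w\in X_0$ each function $1_O\circ t^{-1}$ is continuous at $w$, so $\phi^{-1}(w)=\{\iota(w)\}$.
A non-empty closed invariant subset of $X'$ projects onto $X$, so it contains $\iota(X_0)$ and equals $X'$.
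Thus $X'$ is an almost one to one metric extension of $X$.

Let $O'\subset X'$ be the clopen set on which the coordinate indexed by the identity of $T$ equals $1$.
Then $\iota(O\cap X_0)$ is dense in $O'$, and $\phi(O')=\ol O$.
Choose $y'\in O'$ over $y$ and put $x'=p^*py'$.
Then $x'\in V(y')$ and $\phi(x')=x$.
If $y'$ were in $V(x')\subset D(x')$, the open set $\{\xi\in O':(x,\phi(\xi))\in T\alpha\}$ would be non-empty.
It would contain a point $\iota(w)$ with $w\in O$, and then $(x,w)\in T\alpha\cap R=\emptyset$.
Hence $y'\notin V(x')$, and (iii) fails.
\end{proof}

Here is a concrete counterexample, obtained from a circle action in the manner of \cite{McM1}.

\begin{example}\label{ex:circle}
Let the free group $T$ on two generators act on $\R/3\Z$ by an irrational rotation and by $s\mapsto s+\frac1{10}\sin^2\pi s$.
This flow is minimal.
If $s<s'<s+1$, a power of the rotation moves both points into $(0,1)$, where the iterates of the second map push them to $1$.
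So such pairs are proximal.
Both maps preserve orientation and commute with $s\mapsto s+1$, so $\{(s,s'):1\le s'-s\le2\}$ is a closed invariant set disjoint from $\Delta$.

Split each point $s$ of the countable invariant set $T0+\Z$ into two points $s^-<s^+$.
This gives an almost one to one extension on a Cantor set.
Points just below $1$ are proximal to $0^-$, so $1^-\in D(0^-)$.
On the other hand, the pairs $(s,1^-)$ with $s$ near $0^-$ project into the closed invariant set above, so $0^-\notin D(1^-)$.
Hence the closed set $V(1^-)$ omits the point $0^-$ of $RP(1^-)$.

On $\R/2\Z$ the same two maps give $RP=X\times X$, since all pairs which are not antipodal are proximal.
This flow and its minimal proximal extensions satisfy the conditions of Theorem \ref{th:main}, but they have no invariant measure and do not satisfy the Bronstein condition.
\end{example}

It remains to decide whether ``dense in'' can be replaced by ``equal to'' in Theorem \ref{th:main}(iii) without metrizability.
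It cannot, even in Veech's original setting.
We write $\TT=\R/\Z$, and $\mathfrak c$ for the cardinality of the continuum.
The cocycles below are lacunary sums of coboundaries, as in \cite{Fu}.

\begin{theorem}\label{th:nonmetric}
Every infinite Abelian group $T$ has a minimal distal flow containing a point $x$ with $V(x)\neq RP(x)$.
\end{theorem}

For a function $f$ on an Abelian group put $\delta f(s,t)=f(s+t)-f(s)-f(t)+f(0)$.

\begin{lemma}\label{l:functions}
Let $T$ be a countably infinite Abelian group such that $2T$ is trivial or infinite.
There is a homomorphism from $T$ onto a dense subgroup of a compact metrizable Abelian group $G$ with the following property.
For each $\theta\in G$ there are continuous functions $f_n:G\to\R$ and elements $s_n,t_n\in T$ tending to $0$ in $G$, such that
\begin{enumerate}
\item[(a)] $f_n(g)+f_n(\theta-g)\in\Z$ for all $g\in G$;
\item[(b)] $\sum_n\sup_g|f_n(g+t)-f_n(g)|<\infty$ for all $t\in T$;
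\item[(c)] $\frac1{128}\le|\delta f_n(s_n,t_n)|\le\frac12$, and $\sum_{j\neq n}|\delta f_j(s_n,t_n)|\to0$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $2T=0$, write $T=\bigoplus_nB_n$ with $B_n\cong(\Z/2\Z)^3$ and let $G=\prod_nB_n$.
Choose independent linear functionals $\ell_n,\ell_n'$ on $B_n$ which vanish on the $n$-th component of $\theta$.
Choose $s_n,t_n\in B_n$ on which $(\ell_n,\ell_n')$ takes the values $(1,0)$ and $(0,1)$, respectively.
Put $f_n(g)=\frac12$ if $\ell_n(g_n)=\ell_n'(g_n)=1$, and $f_n(g)=0$ otherwise.
Then (a)--(c) hold.

Now let $2T$ be infinite, and enumerate $T=\{r_1,r_2,\dots\}$.
We choose inductively complex characters $\chi_n$ of $T$ and elements $t_n\in T$ such that $\chi_n^2\notin\langle\chi_1,\dots,\chi_{n-1}\rangle$ and
\begin{gather*}
|\chi_n(t)-1|\le2^{-n}\quad\text{for }t\in\{r_1,\dots,r_n,t_1,\dots,t_{n-1}\},\\
|\chi_j(t_n)-1|\le2^{-n}\quad\text{for }j<n,\qquad|\im\chi_n(t_n)|>\tfrac12 .
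\end{gather*}
The squares in the compact group $\widehat T$ form a group isomorphic to $\widehat{2T}$, which is uncountable.
Hence the elements of any neighborhood of $1$ in $\widehat T$ have uncountably many squares, and $\chi_n$ exists.
Consider the common kernel of $\chi_1,\dots,\chi_{n-1}$ in the Bohr compactification $bT$.
By duality $\chi_n^2$ is non-trivial on it, so $\chi_n$ maps it onto a closed subgroup of the circle with more than two elements.
Such a subgroup contains a point with imaginary part greater than $\frac12$, and $t_n$ exists because $T$ is dense in $bT$.

Let $G$ be the closure of the image of $T$ under $(\chi_n)_{n\ge1}$, so that $t_n\to0$ in $G$.
Given $\theta\in G$, choose $c_n$ with $c_n^2=\chi_n(\theta)$ and put $f_n=\frac18\im(\bar c_n\chi_n)$.
Then $f_n(\theta-g)=-f_n(g)$, and (b) holds as well.
We have
\begin{equation*}
\delta f_j(s,t)=\tfrac18\im\bigl(\bar c_j(\chi_j(s)-1)(\chi_j(t)-1)\bigr).
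\end{equation*}
For $j\neq n$ this gives $|\delta f_j(\pm t_n,t_n)|\le4^{-\max(j,n)}$.
With $\omega=\chi_n(t_n)$, the two values of $|\delta f_n(\pm t_n,t_n)|$ are $\frac18|\omega-1|^2|\im(\bar c_n\omega)|$ and $\frac18|\omega-1|^2|\im\bar c_n|$.
Since $\frac14\le|\omega-1|^2\le4$ and $|\im(\bar c_n\omega)|+|\im\bar c_n|\ge|\im\omega|>\frac12$, one of the choices $s_n=\pm t_n$ satisfies (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nonmetric}]
It suffices to treat a quotient of $T$.
An embedding of a countably infinite subgroup of $T$ into a countable divisible Abelian group extends to a homomorphism on $T$, so $T$ has a countably infinite quotient.
Dividing further by the doubles if there are only finitely many, we may assume that Lemma \ref{l:functions} applies.
Let $\rho:bT\to G$ be the canonical homomorphism.

Let $\mathcal C$ be the group of all continuous cocycles $\varphi:T\times G\to\TT$, so that $\varphi(s+t,g)=\varphi(s,g+t)+\varphi(t,g)$.
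The formula
\begin{equation*}
t(b,k)=\bigl(b+t,\,(k_\varphi+\varphi(t,\rho(b)))_{\varphi\in\mathcal C}\bigr)
\end{equation*}
defines a distal flow on $bT\times\TT^{\mathcal C}$.
The orbit closure $X$ of $x=(0,0)$ is therefore minimal.
Put $K=\{k:(0,k)\in X\}$.
Every minimal equicontinuous flow of $T$ is a factor of $bT$, with any prescribed image of $0$.
Since $RP=S_{eq}$ for Abelian groups \cite{Ve1}, it follows that $RP(x)=\{0\}\times K$.

The translations by elements of $\ker\rho\times\TT^{\mathcal C}$ commute with $T$.
By minimality, $\Gamma=X\cap(\ker\rho\times\TT^{\mathcal C})$ consists exactly of those translations which map $X$ onto itself.
So $\Gamma$ and $K$ are closed subgroups.
Each $k\in K$ is a homomorphism $\mathcal C\to\TT$.
By Pontryagin duality $K=\operatorname{Hom}(\mathcal C/\mathcal C_0,\TT)$, where $\mathcal C_0$ is the group of cocycles annihilated by all of $K$.

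Call $\varphi$ \emph{$\theta$-symmetric} if $\varphi(t,0)+\varphi(-t,\theta)=0$ for all $t\in T$.
Suppose that $(0,k)\in V(x)$, witnessed by a net $\{t_i\}$ with $t_ix\to(b,k')$, and put $\theta=\rho(b)$.
Then
\begin{equation}\label{e:sym}
k_\varphi=\lim_i\bigl(\varphi(t_i,0)+\varphi(-t_i,\theta)\bigr)=0\qquad\text{for every $\theta$-symmetric }\varphi .
\end{equation}

We claim that for each $\theta\in G$ the $\theta$-symmetric cocycles represent at least $\mathfrak c$ classes in $\mathcal C/\mathcal C_0$.
Take $f_n,s_n,t_n$ from Lemma \ref{l:functions}, and for $A\subset\mathbb N$ put
\begin{equation*}
\varphi_A(t,g)=\sum_{n\in A}\bigl(f_n(g+t)-f_n(g)\bigr)\pmod 1.
\end{equation*}
This is a continuous cocycle by (b), and it is $\theta$-symmetric by (a).
Suppose that the symmetric difference of $A$ and $A'$ is infinite, and let $\varphi=\varphi_A-\varphi_{A'}$.
By (c), the values $\varphi(s_n+t_n,0)-\varphi(s_n,0)-\varphi(t_n,0)$ stay away from $0\in\TT$ for all large $n$ in this symmetric difference.
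Along a subnet of these $n$, the points $s_nx$, $t_nx$ and $(s_n+t_n)x$ converge to elements $(b,k)$, $(b',k')$ and $(b+b',k'')$ of $\Gamma$.
Then $k''-k-k'$ belongs to $K$ and does not vanish at $\varphi$, so $\varphi\notin\mathcal C_0$.
There are $\mathfrak c$ subsets of $\mathbb N$ with pairwise infinite symmetric differences, and the claim follows.

Finally, list the points of $G$ as $\theta_\eta$, $\eta<\mathfrak c$.
We define a homomorphism $k:\mathcal C/\mathcal C_0\to\TT$ by transfinite induction, adding one generator to its domain at each stage.
At stage $\eta$ the domain has fewer than $\mathfrak c$ elements, so it omits the class of some $\theta_\eta$-symmetric cocycle $\varphi$.
Every element of $\TT$ has $m$ distinct $m$-th roots, so we can extend $k$ to this class with $k_\varphi\neq0$.
At the end we extend $k$ to the whole group, using that $\TT$ is divisible.
Then $(0,k)\in RP(x)$, while $(0,k)\notin V(x)$ by \eqref{e:sym}.
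\end{proof}

For $T=\Z$ there is an explicit example, which uses the familiar description of limits of skew products by endomorphisms of the circle (cf. \cite{Na}).

\begin{example}\label{ex:cubic}
Let $E$ be the ring of all endomorphisms of the abstract group $\TT$, with the topology of pointwise convergence.
Additively this is $b\Z$, and it is torsion-free because $\TT$ is divisible.
Let $X$ be the orbit closure of $0$ in the distal flow on $E^3$ given by
\begin{equation*}
S^n(a,b,c)=(a+n,\ b+2na+n^2,\ c+3nb+3n^2a+n^3).
\end{equation*}
As above, $RP(0)$ consists of all points of $X$ with first coordinate $0$.
Fix an irrational $\theta$.
For any $\theta_1,\dots,\theta_r\in\TT$, the sequence $(n\theta_j,n^2\theta_j)_{j\le r}$ returns syndetically to each neighborhood of $0$, and by Weyl's theorem $n^3\theta$ is equidistributed independently of it.
So $RP(0)$ contains a point $(0,0,c_0)$ with $c_0(\theta)=\frac12$.
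However, $S^{n_i}0\to(a,b,c)$ implies
\begin{equation*}
S^{-n_i}(a,b,c)\to\bigl(0,\ 2(b-a^2),\ 3(ba-ab)\bigr).
\end{equation*}
If the second coordinate of this limit vanishes, then $b=a^2$, and the third vanishes too.
Thus $(0,0,c_0)\notin V(0)$.
\end{example}

\begin{remarks*}
The introduction of the preprint \cite{Da1} states that $V=D$ in every minimal flow of a countable group.
Example \ref{ex:cubic} shows that this is not the case, since $D=RP$ there.

Our non-metrizable flows have weight at most $\mathfrak c$, and under Martin's axiom no smaller weight is possible for countable $T$.
Indeed, let $X$ be minimal of weight less than $\mathfrak c$ and let $y\in D(x)$.
For an open neighborhood $O$ of $y$ and an entourage $\alpha$, the open set $\bigcup_t(tO\cap\alpha(tx))$ is dense, as in the proof of Lemma \ref{l:VD}.
Since $X$ is separable, Martin's axiom yields a point $z$ in all of these sets, and $z$ witnesses that $y\in V(x)$.

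Theorem \ref{th:nonmetric} extends at once to groups with infinite abelianization.
We do not know whether every infinite group has a minimal flow with $V\neq D$.
\end{remarks*}

\end{document}
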